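\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\pd}{\partial}
\newcommand{\img}{\operatorname{img}}

\begin{document}

\begin{center}
{\Large Point Equivalence of Second-Order ODEs:\\[3pt]
A Short Proof of the Order Ten Theorem}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Mathematics subject classification}: 53A55, 34C14

\begin{abstract}
Milson and Valiquette proved that a regular second-order ODE is classified
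under point transformations by its jets of order 10, that order 9 does not
suffice, and that, up to Cartan duality, order 10 is needed only for equations
$u_{xx}=6u^2+g(x)$. We give a short proof of this theorem that can be checked
by hand. It rests on counting the vector fields that preserve the equation to
finite order at a point.
\end{abstract}

\section{Introduction}

The classification of equations $u_{xx}=f(x,u,u_x)$ under changes of the
variables $x,u$ goes back to Lie, Liouville \cite{L}, Tresse \cite{T} and
Cartan \cite{C}; see \cite{K,O} for modern accounts. Much of the later work
concerns the degenerate branches of the problem, \cite{Mo}, and the
recognition of the Painlev\'e equations, \cite{BB,KLS,Ka}. Milson and
Valiquette, \cite{MV}, asked how many derivatives of $f$ the classification
can require, and found that the answer is ten. They build an equivariant moving
frame, follow its branches with recurrence relations generated by computer, and
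then integrate the structure equations of the most degenerate branch. We know
of no other proof.

Our argument uses no moving frames and no machine computation. Let $k_n$ be the
number of independent 2-jets of vector fields that preserve the equation to
order $n$ at a point. As soon as $k_{n-1}=k_n$, jets of order $n$ classify the
equation. A non-linearizable equation has $k_5\le4$, and this already gives the
bound 10. To reach the bound one needs $k_6=3$. Then all the linear conditions
arising at order six are proportional, and their dependence on $u_x$ forces the
normal form directly. Sharpness comes from one explicit vector field.

Several ingredients are borrowed. Bounding the order by a monotone sequence of
ranks is the scheme of \cite{MV}, where the reduced rank plays the role of our
$8-k_n$. Finite-order symmetries and their stabilization come from Singer
\cite{Si}, Nomizu \cite{N} and Gromov \cite{G}; for second-order ODEs, related
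counts are made by Kruglikov \cite[\S3]{K} and Yumaguzhin \cite{Y}.
Proposition~\ref{prop:stab} is a version of the standard Frobenius argument,
Lemma~\ref{lem:three} is a weak form of Arnold's normal form \cite[\S6]{A},
coordinates adapted to Liouville's tensor are familiar from work on the
Painlev\'e equations \cite{BB}, and Lemma~\ref{lem:nine} uses the homotopy
method of Moser \cite{Ms}. No result of \cite{MV} is used.

\section{Statement of the problem and of the theorem}

Everything is smooth, real and local. Put $p=u_x$. An equation is a function
$f$ on an open set $N$ of points $z=(x,u,p)$, and we write
\[ D=\pd_x+p\,\pd_u+f\,\pd_p . \]
A point transformation $\psi=(X,U)$ is a local diffeomorphism of the plane. Set
\[ \ell=X_x+pX_u,\qquad \Delta=X_xU_u-X_uU_x . \]
Where $\ell\ne0$, it acts by $\psi(z)=(X,U,P)$, $P=DU/\ell$, and carries $f$ to
the equation $\psi_*f$ defined by $(\psi_*f)\circ\psi=DP/\ell$. Equations $f$
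and $F$ are \emph{equivalent} if some $\psi_*f$ agrees with $F$ on an open set.
Open sets are always assumed nonempty.

Let $\E^n$ be the manifold of pairs $(z,\psi^{(n+2)})$, where $z\in N$ and
$\psi^{(n+2)}$ is the $(n+2)$-jet at $(x,u)$ of a point transformation with
$\ell(z)\ne0$. The components of the map
\[ \tau_n(z,\psi^{(n+2)})=j^n_{\psi(z)}(\psi_*f) \]
are $X,U,P$ and the lifted invariants of order at most $n$. Its image
$\Sigma_n(f)$ is the \emph{signature} of order $n$. The algebraic system for
the jet of an equivalence between $f$ and $F$ is consistent to order $n$ at a
point $Z$ exactly when $j^n_ZF\in\Sigma_n(f)$. The definitions of \cite{MV}
therefore take the following form.

\begin{definition}\label{def:IC}
The equation $f$ is \emph{classified by $n$th order jets} if it is equivalent
to every $F$ such that $j^n_ZF\in\Sigma_n(f)$ for all $Z$ in some open set. The
least such $n$ is its \emph{invariant classification (IC) order}. The equation
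is \emph{regular} if every $\tau_n$ has constant rank.
\end{definition}

We take four classical facts for granted. They concern the fourth-order
expressions
\[
I_1=f_{pppp},\qquad
I_2=D^2f_{pp}-4Df_{up}-f_pDf_{pp}+6f_{uu}-3f_uf_{pp}+4f_pf_{up}.
\]
\begin{itemize}
\item[(F1)] They are relative invariants, \cite{T}, \cite[\S2.1]{K}:
\[ I_1[\psi_*f]\circ\psi=\ell^5\Delta^{-3}I_1[f],\qquad
   I_2[\psi_*f]\circ\psi=(\ell\Delta)^{-1}I_2[f]. \]
\item[(F2)] If $I_1\equiv I_2\equiv0$, the equation is locally equivalent to
$u_{xx}=0$, \cite{L,T}.
\item[(F3)] If $I_1\equiv0$, then $I_2=L_1(x,u)+pL_2(x,u)$, \cite{L}.
\item[(F4)] If $I_2\equiv0$, the Cartan dual equation (see
Appendix~\ref{app}) has $I_1\equiv0$, \cite{C}, \cite[\S3]{NS}.
\end{itemize}

\begin{theorem}[Milson--Valiquette]\label{thm:main}\leavevmode
\begin{itemize}
\item[(a)] Jets of order 10 classify every regular equation.
\item[(b)] Let $f$ be regular of IC order 10. Near each point of a dense open
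subset of $N$, a point transformation takes either $f$ or its dual to
\begin{equation}\label{eq:nf}
u_{xx}=6u^2+g(x),\qquad g\ne0,\qquad \big(|g|^{-1/4}\big)''\ne0 .
\end{equation}
\item[(c)] An equation \eqref{eq:nf} is regular near each point of a dense open
set, and on no open set is it classified by 9th order jets. Hence the bound in
(a) is sharp.
\end{itemize}
\end{theorem}

\begin{remark}
As in \cite{MV}, equivalence carries no prescribed base point, and the normal
form is asserted where $g^{-1/4}$ makes sense; absolute values allow $g<0$. One
may also read Definition~\ref{def:IC} as testing $f$ only against regular $F$
whose signature overlaps that of $f$ on an open set. Then (a) and (b) follow a
fortiori, and the equations $F$ that we construct for (c) are of this kind.
\end{remark}

Section~\ref{sec:setting} introduces the numbers $k_n$. Part (a) is proved in
Section~\ref{sec:equiv}, and parts (b) and (c) in Section~\ref{sec:max}.

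\section{The infinitesimal setting}\label{sec:setting}

We identify a vector field $\xi(x,u)\pd_x+\eta(x,u)\pd_u$ with its prolongation
\[ v=\xi\,\pd_x+\eta\,\pd_u+\zeta\,\pd_p,\qquad \zeta=D\eta-pD\xi . \]
Thus $v(z)\in T_zN$ has three components, while $j^mv$ means the $m$-jet of
$(\xi,\eta)$. Put
\[ \lambda=\xi_x+p\,\xi_u,\qquad \mu=\eta_u-p\,\xi_u . \]
If $\psi_t$ is the flow of $v$, the derivative of $(\psi_t)_*f$ at $t=0$ is
\begin{equation}\label{eq:delta}
\delta_fv=D\zeta-\lambda f-v(f)=\Lambda v+(\mu-2\lambda)f-v(f),
\end{equation}
where
\[ \Lambda v=\eta_{xx}+p(2\eta_{xu}-\xi_{xx})+p^2(\eta_{uu}-2\xi_{xu})
   -p^3\xi_{uu}. \]
The field $v$ is a \emph{symmetry} if $\delta_fv=0$. We record that
\begin{equation}\label{eq:comm}
[D,v]=\lambda D+(\delta_fv)\pd_p,\quad
[\pd_p,v]=(\mu-\lambda)\pd_p,\quad
[\pd_u,v]=\xi_uD+\mu\,\pd_u+(D\mu)\pd_p .
\end{equation}

\begin{definition}
Let $\m$ be the ideal of germs vanishing at $z$, and let $\A_n(z)$ be the space
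of germs $v$ with $\delta_fv\in\m^{n+1}$. We write $r_n(z)$ for its codimension
in the space of all germs $v$, and $k_n(z)$ for the dimension of the space of
2-jets of its elements.
\end{definition}

Clearly $k_{n+1}\le k_n$. By the first relation in \eqref{eq:comm}, a point
transformation multiplies $\delta_fv$ by a nonvanishing function, so $r_n$ and
$k_n$ are invariant.

Differentiating the four equations contained in $\Lambda v=0$ shows that they
force all third derivatives of $\xi,\eta$ to vanish. Hence
\begin{equation}\label{eq:inj}
\Lambda\text{ is injective on homogeneous polynomial fields of degree }d\ge3 .
\end{equation}
When $z=0$, we denote by $\n$ the ideal generated by $x$ and $u$.

\begin{lemma}\label{lem:three}
For any $z$, a point transformation achieves $z=0$ and $f\in\m^4$.
\end{lemma}

\begin{proof}
An affine map gives $z=0$. If $(\xi,\eta)$ is homogeneous of degree $d\ge2$,
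the map $(x+\xi,u+\eta)$ changes $f$ by $\Lambda v$ modulo $\n^{d-1}$. For
$d=2$, $\Lambda v$ is an arbitrary cubic in $p$. For $d=3$ it is an arbitrary
cubic in $p$ whose coefficients are linear forms in $x,u$, by \eqref{eq:inj},
since both spaces have dimension 8. For $d=4,5$ its coefficients of $p^0$ and
$p^1$ are arbitrary forms of degree $d-2$. Taking $d=2,3,4,5$ in turn removes
all Taylor terms of degree at most 3.
\end{proof}

\begin{lemma}\label{lem:jets}
Let $n\ge3$. If $v\in\A_n(z)$ and $j^2v=0$, then $j^{n-1}v=0$. The sum
$r_n(z)+k_n(z)$ depends only on $n$.
\end{lemma}

\begin{proof}
Use the coordinates of Lemma~\ref{lem:three}. Suppose the lowest Taylor term
$v_d$ of $v$ has degree $d\ge3$. Then $\delta_fv\equiv\Lambda v_d$ modulo
$\n^{d-1}$. By \eqref{eq:inj}, $\delta_fv$ contains a monomial of total degree
at most $d+1$, so $d\ge n$.

If $j^{n-1}v=0$, then $\delta_fv-\Lambda v\in\m^{n+1}$, because $f\in\m^4$.
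Therefore
\[ \{v\in\A_n(z):j^2v=0\}=\{v:j^{n-1}v=0,\ \Lambda v\in\m^{n+1}\}. \]
The left side has codimension $r_n+k_n$, and the right side does not involve
$f$.
\end{proof}

Write $\pi_m(z,\psi^{(n+2)})=(z,\psi^{(m)})$ for truncation.

\begin{proposition}\label{prop:rank}
At any point of $\E^n$ over $z$, the map $\tau_n$ has rank $3+r_n(z)$, and the
restriction of $d\pi_m$ to $\ker d\tau_n$ has rank $k_n(z)$ for
$2\le m\le n-1$. Consequently, a regular equation has constant $k_n$ for
$n\ge3$, and every equation is regular near each point of a dense open set.
\end{proposition}

\begin{proof}
Both $\tau_n$ and $\pi_m$ commute with composition on the left by a point
transformation, so we may assume $\psi=\mathrm{id}$. A tangent vector is then a
pair $(\dot z,j^{n+2}v)$, the velocity of a curve $(z_t,\psi_t^{(n+2)})$. Its
image under $d\tau_n$ is the tangent vector to the graph of $j^nf$ lying over
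$\dot z+v(z)$, plus the vertical vector $j^n_z(\delta_fv)$. So the rank is
$3+r_n$, and the kernel consists of the pairs $(-v(z),j^{n+2}v)$ with
$v\in\A_n(z)$. Lemma~\ref{lem:jets} now gives the rank of $d\pi_m$ on this
kernel, and the constancy of $k_n$ for regular $f$.

The rank $r_n$ is lower semicontinuous, so $k_n$ is upper semicontinuous for
$n\ge3$. In a given open set, choose $z$ and $n\ge3$ to minimize $k_n(z)$. Near
$z$, every $k_m$ with $m\ge n$ equals this minimum. Shrinking the neighbourhood
to where $r_0$ is maximal, then $r_1$, and so on up to $r_{n-1}$, gives an open
set on which $f$ is regular.
\end{proof}

\section{The equivalence problem}\label{sec:equiv}

\subsection{Stabilization}

\begin{proposition}\label{prop:stab}
If $f$ is regular and $k_{n-1}=k_n$ for some $n\ge5$, then $f$ is classified by
$n$th order jets.
\end{proposition}

\begin{proof}
Let $\Gamma_j$ be the graph of $j^jF$, and suppose
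$\Gamma_n\subset\Sigma_n(f)$. By the rank theorem, $\E^n$ is a countable union
of compact sets, each lying in an open set that $\tau_n$ maps submersively onto
a submanifold. By Baire's theorem we may shrink the domain of $F$ so that
$\Gamma_n$ lies in the image of one of them. Thus, near a suitable point $e$,
the set $\cR_n=\tau_n^{-1}(\Gamma_n)$ is a manifold submersing onto $\Gamma_n$.
Truncating a local section of this submersion shows that $\Gamma_{n-1}$ lies in
the local image of $\tau_{n-1}$ at the truncation of $e$. So
$\cR_{n-1}=\tau_{n-1}^{-1}(\Gamma_{n-1})$ is also a manifold there. For
$j=n-1,n$ we have
\[ T\cR_j=(d\tau_j)^{-1}(T\Gamma_j). \]
The subspace $\ker d\tau_j$ of $T\cR_j$ has codimension 3 and is cut out by
$dX,dU,dP$, which factor through $\pi_2$. By Proposition~\ref{prop:rank}, the
maps $\pi_2,\pi_3,\pi_4$ on $\cR_n$ and the map $\pi_3$ on $\cR_{n-1}$ all have
the same constant rank $3+k_n$. Locally, therefore:
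\begin{itemize}
\item[(i)] $M=\pi_3(\cR_n)$ is a manifold, and it coincides with
$\pi_3(\cR_{n-1})$, which contains it and has the same dimension;
\item[(ii)] $\pi_2$ is an immersion on $M$;
\item[(iii)] the fourth-order jet coordinates on $\cR_n$ descend to functions
on $M$.
\end{itemize}
Let $\psi_{ab}=(X_{x^au^b},U_{x^au^b})$ be the jet coordinates. By (iii) we can
define along $M$ the vector fields
\[
Y_1=\pd_x+\sum_{a+b\le3}\psi_{a+1,b}\cdot\pd_{\psi_{ab}},\qquad
Y_2=\pd_u+\sum_{a+b\le3}\psi_{a,b+1}\cdot\pd_{\psi_{ab}},\qquad
Y_3=\pd_p .
\]
They are tangent to $M$. Indeed, represent a point of $\cR_n$ over $z$ by an
actual map $\psi$. Then $\psi_*f$ and $F$ have the same $n$-jet at $\psi(z)$,
so the graphs of their $(n-1)$-jets are tangent there. Hence the section
$z'\mapsto(z',\psi^{(n+1)})$ of $\E^{n-1}$ is tangent to $\cR_{n-1}$ at $z$.
Its tangent space projects under $\pi_3$ onto the span of the $Y_i$, which is
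tangent to $M$ by (i).

The brackets $[Y_i,Y_j]$ annihilate $x,u,p$ and all $\psi_{ab}$ with
$a+b\le2$, so they vanish by (ii). By the Frobenius theorem there is an
integral manifold through $\pi_3(e)$, and it is the graph of the 3-jet of a map
$\psi(x,u)$. Since it lies in $M$, we have $\psi_*f=F$.
\end{proof}

\subsection{The bound at order five}

Differentiate (F1) along the flow of $v$. The derivatives of $\ell$ and
$\Delta$ are $\lambda$ and $\lambda+\mu$, and the variation of $I_1$ or $I_2$
is a linear differential operator of order at most 4 applied to $\delta_fv$.
Hence, for $v\in\A_n(z)$ and $n\ge4$,
\begin{equation}\label{eq:rel}
v(I)+(\alpha\lambda+\beta\mu)I\in\m^{n-3},\qquad
(I,\alpha,\beta)=(I_1,-2,3)\ \text{ or }\ (I_2,2,1).
\end{equation}

\begin{lemma}\label{lem:five}
Suppose $I_1(z)\ne0$ or $I_2(z)\ne0$. Then the 2-jet of $v\in\A_5(z)$ is
determined by $(v(z),\lambda(z))\in T_zN\oplus\R$. In particular
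$k_5(z)\le4$. If equality holds, then $I_1(z)I_2(z)=0$.
\end{lemma}

\begin{proof}
Suppose $v(z)=0$ and $\lambda(z)=0$. This is an invariant condition, because
when $v(z)=0$ the number $\lambda(z)$ is the eigenvalue of the linear part of
$(\xi,\eta)$ on the line of slope $p$. In the coordinates of
Lemma~\ref{lem:three} we have $\xi=\eta=\eta_x=\xi_x=0$ at the origin. Also
$\Lambda v\in\m^4$ by \eqref{eq:delta}, so at the origin
\begin{equation}\label{eq:two}
\eta_{xx}=\xi_{uu}=0,\qquad \xi_{xx}=2\eta_{xu},\qquad \eta_{uu}=2\xi_{xu}.
\end{equation}
Let $I$ be an invariant that is nonzero at $z$, and put $H=\log|I|$. By
\eqref{eq:rel},
\[ \xi H_x+\eta H_u+\zeta H_p+\alpha\xi_x+\beta\eta_u
   +(\alpha-\beta)p\,\xi_u\in\m^2 . \]
Evaluate this function and its derivatives with respect to $p$, $x$, $u$ at the
origin, in that order. There $\zeta_p=\eta_u-\xi_x$, $\zeta_x=\eta_{xx}$ and
$\zeta_u=\eta_{xu}$. Using \eqref{eq:two}, and each conclusion in the next
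step, we get
\[ \beta\eta_u=0,\qquad(\alpha-\beta)\xi_u=0,\qquad
   (2\alpha+\beta)\eta_{xu}=0,\qquad(\alpha+2\beta)\xi_{xu}=0 . \]
The four coefficients are nonzero for both choices of $(\alpha,\beta)$, so
$j^2v=0$.

If $k_5(z)=4$, some $v\in\A_5(z)$ has $v(z)=0$ and $\lambda(z)=1$. Were both
invariants nonzero at $z$, \eqref{eq:rel} would give both $3\mu(z)=2$ and
$\mu(z)=-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
If $I_1\equiv I_2\equiv0$, then by (F1) the same holds for any $F$ whose 4-jets
lie in $\Sigma_4(f)$. By (F2) and the homogeneity of $u_{xx}=0$, such an $F$ is
equivalent to $f$, so the IC order is at most 4. Otherwise
Lemma~\ref{lem:five} and Proposition~\ref{prop:rank} give constants
\[ 4\ge k_5\ge k_6\ge k_7\ge k_8\ge k_9\ge k_{10}\ge0 . \]
Two consecutive ones are equal, and Proposition~\ref{prop:stab} applies with
some $n\le10$.
\end{proof}

The same proof shows that a regular equation of IC order 10 has
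$k_5>k_6>\dots>k_9$. In particular,
\begin{equation}\label{eq:star}
k_5\equiv4,\qquad k_6\equiv3,\qquad k_9\equiv0 .
\end{equation}

\section{The equations of order ten}\label{sec:max}

\subsection{The conditions at order six}

We shall work in coordinates where $I_2=72$, which is its value for
\eqref{eq:nf}. By (F1), this normalization is preserved exactly when
$\ell\Delta=1$. That means
\begin{equation}\label{eq:res}
X=X(x),\qquad U=\frac{u}{X'^2}+b(x),
\end{equation}
and then
\begin{equation}\label{eq:resf}
(\psi_*f)\circ\psi=\frac1{X'^4}\Big(f-5\frac{X''}{X'}\,p\Big)
+(\text{a function of }x,u).
\end{equation}
Say that a function $S$ on $N$ has \emph{weight} $w$ if $v(S)+w\lambda S$
vanishes at $z$ for all $z\in N$ and all $v\in\A_6(z)$.

\begin{lemma}\label{lem:six}
Suppose $I_2\equiv72$. Then the functions
\[ f_{ppp},\qquad f_{pp},\qquad R=5f_u-2Df_p+\tfrac65f_p^2 \]
have weights $-5$, $-2$, $2$, respectively. If $f_{pp}\equiv0$, then $f_{pu}$
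has weight $-1$.
\end{lemma}

\begin{proof}
Differentiate $\epsilon=\delta_fv=D\zeta-\lambda f-v(f)$, using
\eqref{eq:comm} and
\begin{gather*}
[\pd_p,D]=\pd_u+f_p\pd_p,\qquad[\pd_u,D]=f_u\pd_p,\\
\zeta_p=\mu-\lambda,\qquad\zeta_u=D\mu+f\xi_u,\qquad
\lambda_p=-\mu_p=\xi_u,\qquad\lambda_u=D\xi_u .
\end{gather*}
This gives four identities, valid for all $f$ and $v$:
\begin{align}
v(f_u)+2\lambda f_u&=D^2\mu-f_pD\mu-\epsilon_u,\label{eq:u}\\
v(f_p)+\lambda f_p&=D(2\mu-\lambda)-\epsilon_p,\label{eq:p}\\
v(f_{pp})+\mu f_{pp}&=2\mu_u-4\lambda_u-4\xi_uf_p-\epsilon_{pp},
\label{eq:pp}\\
v(f_{ppp})+(2\mu-\lambda)f_{ppp}&=-6\xi_{uu}-3\xi_uf_{pp}-\epsilon_{ppp}.
\label{eq:ppp}
\end{align}
Now let $v\in\A_6(z)$. The terms in $\epsilon$ lie in $\m^4$, and
\eqref{eq:rel} reads
\[ \mu+2\lambda\in\m^3 . \]
Differentiating with respect to $p$ gives $\xi_u\in\m^2$, and so
$\xi_{uu},\lambda_u,\mu_u\in\m$. The first two weights follow from
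\eqref{eq:ppp} and \eqref{eq:pp}. Next, \eqref{eq:p} becomes
\begin{equation}\label{eq:pmod}
v(f_p)+\lambda f_p\equiv-5D\lambda\pmod{\m^2}.
\end{equation}
Apply $D$ to this congruence and use \eqref{eq:comm}; also multiply it by
$2f_p$. Together with \eqref{eq:u}, we obtain at $z$
\begin{align*}
(v+2\lambda)(f_u)&=-2D^2\lambda+2f_pD\lambda,\\
(v+2\lambda)(Df_p)&=-5D^2\lambda-f_pD\lambda,\\
(v+2\lambda)(f_p^2)&=-10f_pD\lambda .
\end{align*}
The right sides cancel in the combination $R$.

Finally, let $f_{pp}\equiv0$. Then \eqref{eq:pp} gives
$\mu_u-2\lambda_u\in\m^2$. Since $\mu_u+2\lambda_u\in\m^2$ too, we have
$\lambda_u\in\m^2$, and hence $\pd_uD\lambda=D\lambda_u+f_u\xi_u\in\m$.
Applying $\pd_u$ to \eqref{eq:pmod} now gives
$v(f_{pu})+(\mu+\lambda)f_{pu}=0$ at $z$, where $\mu+\lambda=-\lambda$.
\end{proof}

\subsection{The normal form}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
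Condition \eqref{eq:star} is preserved by restriction to open sets, by point
transformations, and by duality (Proposition~\ref{prop:dual}). It therefore
suffices to reach \eqref{eq:nf} on one open set, assuming only \eqref{eq:star},
and we shrink $N$ freely. Since $k_9\equiv0$, no open set carries a nonzero
symmetry.

\medskip\noindent\emph{Step 1: reduction to a cubic equation.}
Lemma~\ref{lem:five} gives $I_1I_2\equiv0$, so one factor vanishes on an open
set. By (F4) we may assume $I_1\equiv0$, passing to the dual if necessary. A
linearizable equation has symmetries, so by (F2) and (F3) we may assume
$I_2=L_1+pL_2\ne0$. Choose an integrating factor $\rho\ne0$ and a function $X$
with $dX=\rho(L_1dx+L_2du)$, and then $U$ with $\Delta=1/(72\rho)$. Since
$\ell=\rho I_2$, the transformed equation has $I_1\equiv0$ and $I_2\equiv72$.

As $k_6=3$, Lemma~\ref{lem:five} shows that the vectors $(v(z),\lambda(z))$
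with $v\in\A_6(z)$ fill a hyperplane in $T_zN\oplus\R$. If $S$ has weight $w$,
the covector $(dS,wS)$ annihilates this hyperplane. Any two such covectors are
therefore proportional, and
\begin{equation}\label{eq:key}
w_1S_1\,dS_2=w_2S_2\,dS_1
\end{equation}
whenever $S_1,S_2$ have weights $w_1,w_2$. We use this relation three times.

\medskip\noindent\emph{Step 2: the cubic term vanishes.}
For the pair $(f_{ppp},f_{pp})$, the $dp$ component of \eqref{eq:key} is
$5f_{ppp}^2=2f_{pp}f_{pppp}=0$. Hence $f=A+Bp+Cp^2$, with $A,B,C$ functions of
$x,u$. Substitution gives
\begin{gather}
R=\big(C_u+\tfrac45C^2\big)p^2+\big(3B_u-4C_x+\tfrac45BC\big)p
  +5A_u-4AC-2B_x+\tfrac65B^2,\label{eq:R}\\
0=\pd_pI_2=2(\pd_u+C)(B_u-2C_x).\label{eq:L2}
\end{gather}

\medskip\noindent\emph{Step 3: the quadratic term vanishes.}
Suppose $C\ne0$ on an open set. For the pair $(f_{pp},R)$, \eqref{eq:key} says
that $CR$ is locally constant, so $R_p=0$. The coefficient of $p^2$ in
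\eqref{eq:R} gives $(1/C)_u=\frac45$. After a shift $u\mapsto u+b(x)$, which is
of the form \eqref{eq:res}, we have $C=5/(4u)$. The coefficient of $p$ in
\eqref{eq:R} then gives $B_u=-B/(3u)$, and \eqref{eq:L2} becomes
\[ 0=B_{uu}+\frac{5B_u}{4u}=\Big(\frac49-\frac5{12}\Big)\frac{B}{u^2}. \]
So $B=0$, and $R=5u(A/u)_u$ is a constant multiple of $u$. Therefore
\[ f=cu^2+h(x)u+\frac{5p^2}{4u},\qquad c\in\R . \]
For the field
\begin{equation}\label{eq:va}
v_a=a(x)\,\pd_x-2a'(x)u\,\pd_u,
\end{equation}
formula \eqref{eq:delta} gives $\delta_fv_a=-(2a'''+2ha'+h'a)u$. Any nonzero
solution of $2a'''+2ha'+h'a=0$ yields a symmetry, a contradiction. Hence
$C\equiv0$.

\medskip\noindent\emph{Step 4: the linear term can be removed.}
Now $f_{pu}=B_u$ has weight $-1$ and is independent of $p$. For the pair
$(B_u,R)$, the $dp$ component of \eqref{eq:key} gives $B_uR_p=3B_u^2=0$. So
$B=B(x)$. By \eqref{eq:resf}, a transformation \eqref{eq:res} with $5X''=BX'$
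makes $f=A(x,u)$. Then $I_2=6A_{uu}=72$, and a shift of $u$ gives
$f=6u^2+g(x)$.

For this $f$ and affine $a$, we have $\delta_fv_a=-(ag'+4a'g)$. If $g$ vanished
on an interval, $a=1$ would give a symmetry. If $|g|^{-1/4}$ were affine on an
interval, $a=|g|^{-1/4}$ would give one. So both inequalities in \eqref{eq:nf}
hold on some interval.
\end{proof}

\subsection{Sharpness}

\begin{lemma}\label{lem:nine}
Up to point transformations, the 9-jet of $6u^2+g(x)$ at $(x,u,p)$ depends only
on the four numbers $u$, $p$, $g(x)$, $g'(x)$.
\end{lemma}

\begin{proof}
Translate $x$ to 0, and subtract from $u$ the solution $y(x)$ through the given
point. The point becomes the origin, and the equation becomes $f=6u^2+h(x)u$
with $h=12y$. Since $y''=6y^2+g$, the four numbers determine the 3-jet of $h$
at 0. So it suffices to compare the two ends of a path
\[ f_t=6u^2+h_tu,\qquad h_t=h_0+t\sigma,\qquad\sigma=O(x^4),\qquad0\le t\le1 . \]
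For functions $a(x),c(x)$ and
\[ v=(2a+4cu)\,\pd_x+(a'u+c'u^2)\,\pd_u, \]
formula \eqref{eq:delta} gives
\begin{multline*}
\delta_{f_t}v=(a'''-4h_ta'-2h_t'a)\,u+(c'''-7h_tc'-4h_t'c-30a')\,u^2\\
-48c'u^3-6c'p^2-12c\,p\,f_t .
\end{multline*}
Define $v_t$ by solving the linear equations
\[ a'''-4h_ta'-2h_t'a=\sigma,\qquad c'''-7h_tc'-4h_t'c=30a' \]
with zero initial data at $x=0$. Then $a=O(x^7)$ and $c=O(x^9)$, so
\[ \delta_{f_t}v_t\equiv\sigma u=\pd_tf_t\pmod{\m^{10}}. \]
The flow $\psi_t$ of the time-dependent field $v_t$ fixes $z=0$, and so acts on
9-jets of equations at that point. The curves $j^9_0((\psi_t)_*f_0)$ and
$j^9_0f_t$ solve the same initial value problem in this finite-dimensional
space. Hence they agree at $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
The assertion about regularity is part of Proposition~\ref{prop:rank}. Let
$f=6u^2+g(x)$ satisfy \eqref{eq:nf} on an open set $N$. The last inequality in
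\eqref{eq:nf} is equivalent to $5g'^2-4gg''\ne0$; in particular, $g'$ vanishes
on no interval.

First we find all equivalences between $f$ and an equation $F=6u^2+G(x)$. Both
have $I_2=72$, so an equivalence has the form \eqref{eq:res}, and $X''=0$ by
\eqref{eq:resf}. Writing $X'=1/s$ and $U=s^2u+b(x)$, we need
\[ 6(s^2u+b)^2+G(X)=s^4(6u^2+g)+s^2b'' . \]
This holds exactly when $b=0$ and $G(X)=s^4g(x)$. In particular, equivalences
preserve the function $gg''/g'^2$.

These scalings, together with Lemma~\ref{lem:nine}, show that $j^9_zf$ and
$j^9_ZF$ are related by a point transformation whenever
$\Theta_g(z,s)=\Theta_G(Z,s')$ for some $s,s'\ne0$, where
\[ \Theta_g(z,s)=\big(s^2u,\ s^3p,\ s^4g(x),\ s^5g'(x)\big). \]
The Jacobian of $\Theta_g$ is $\pm s^{13}(5g'^2-4gg'')\ne0$, so its image is
open in $\R^4$.

Choose $z_0\in N$ with $g'(x_0)\ne0$. Choose a constant $\gamma\ne\frac54$ such
that $gg''=\gamma g'^2$ holds on no interval. This is possible because distinct
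constants would require disjoint intervals, so only countably many are
excluded. Near $x_0$, let $G$ solve
\[ GG''=\gamma G'^2,\qquad G(x_0)=g(x_0),\qquad G'(x_0)=g'(x_0). \]
Then $F$ is not equivalent to $f$. However, $\Theta_G(Z,1)\in\img\Theta_g$ for
all $Z$ near $z_0$, so $j^9_ZF\in\Sigma_9(f)$ for these $Z$. Thus $f$ is not
classified by 9th order jets.

We may restrict $F$ further so that it is regular. Since $\gamma\ne\frac54$,
the image of $\Theta_G$ is open as well, and $\Sigma_9(F)$ equals the signature
of $f$ restricted to the open set $\{z:\Theta_g(z,1)\in\img\Theta_G\}$.
\end{proof}

\begin{remark}
For example, the Painlev\'e--I equation $u_{xx}=6u^2+x$ on $x>0$ and the
equation $u_{xx}=6u^2+e^x$ have the same signature of order 9, because the two
maps $\Theta$ have the same image. They are nowhere equivalent, since
$gg''/g'^2$, the invariant $I_{10}$ of \cite{MV}, is 0 for the first and 1 for
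the second.
\end{remark}

\appendix
\section{Cartan duality and the numbers $k_n$}\label{app}

An equation determines two line fields on $N$, spanned by $\pd_p$ and $D$, and
their sum is the contact plane field. Locally, choose independent first
integrals $\bar x,\bar u$ of $D$ with $\bar x_p\ne0$, and put
$\bar p=\bar u_p/\bar x_p$. Then $(\bar x,\bar u,\bar p)$ are coordinates on
$N$. In them $D$ is proportional to $\pd_{\bar p}$, and $\pd_p$ is proportional
to $\pd_{\bar x}+\bar p\,\pd_{\bar u}+\bar f\,\pd_{\bar p}$ for some function
$\bar f$. This $\bar f$ is the \emph{dual} equation, \cite{C,NS}. In short,
duality exchanges the two line fields.

\begin{proposition}\label{prop:dual}
An equation and its dual have the same $k_n(z)$ for all $n\ge3$.
\end{proposition}

\begin{proof}
The vector fields on $N$ that preserve the contact plane field are
\[ V=-W_p\,D+W\,\pd_u+(DW)\,\pd_p, \]
with $W(x,u,p)$ arbitrary. Prolonged fields $v$ correspond to the functions
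$W=\eta-p\xi$ that are affine in $p$. We have
\begin{align*}
[\pd_p,V]&\equiv-W_{pp}\,D&&\bmod\pd_p,\\
[D,V]&\equiv(D^2W-f_pDW-f_uW)\,\pd_p&&\bmod D .
\end{align*}
Consider the linear map sending the germ of $V$ at $z$ to the $n$-jets of these
two coefficients. Its kernel consists of the fields that preserve both line
fields to order $n$. So its rank is the same for $f$ and for $\bar f$.

The first component $W\mapsto j^n_zW_{pp}$ is onto a space of dimension
$\binom{n+3}{3}$. Its kernel is the sum of $\m^{n+3}$ and the functions affine
in $p$. The second component vanishes on $\m^{n+3}$, and by \eqref{eq:comm} it
equals $j^n_z(\delta_fv)$ on the affine functions. The rank is therefore
$\binom{n+3}{3}+r_n(z)$. Hence duality preserves $r_n$, and by
Lemma~\ref{lem:jets} it preserves $k_n$.
\end{proof}

\end{document}
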